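\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the invariant little Grothendieck theorem for Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tw}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Kazaniecki, Pakosz and Wojciechowski on Hilbert space operators which factorize invariantly through $W^1_1(\T^d)$. It also lowers the bound for the Schatten exponent from $2d+4$ to $2d+2$.
\end{abstract}

\section{Introduction}

By the little Grothendieck theorem, a Hilbert space operator which can be factorized through $L_1$ is Hilbert--Schmidt (cf.\ \cite{Gro}, \cite{DJT}). Kislyakov \cite{Kis} showed that the Sobolev space $W^1_1(\T^2)$ does not share this property of $L_1$. Kazaniecki, Pakosz and Wojciechowski \cite{KPW} conjectured that a factorization through $W^1_1(\T^d)$ still forces membership in some Schatten class, and they proved it for translation invariant factorizations. According to a recent preprint of Pham \cite{Pham1}, the unrestricted conjecture fails for $d\geq4$, where even the identity of $\ell_2$ factorizes through $W^1_1(\T^d)$. This note concerns the invariant case.

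We equip $\T^d=(\R/2\pi\Z)^d$ with the normalized Haar measure and write $e_n(x)=e^{i\ip nx}$. The Euclidean norm is denoted by $|\cdot|$, and the norm of $W^1_1(\T^d)$ is $\|f\|_{1,1}=\int|f|+\int|\nabla f|$. An operator is translation invariant if it commutes with translations. Such an operator is a Fourier multiplier, that is, it maps each $e_n$ to a multiple of $e_n$.

\begin{df}[\cite{KPW}]
An operator $T$ on $L_2(\T^d)$ factorizes invariantly through $W^1_1(\T^d)$ if $T=B\circ A$, where $A:L_2(\T^d)\to W^1_1(\T^d)$ and $B:W^1_1(\T^d)\to L_2(\T^d)$ are bounded and translation invariant.
\end{df}

The main theorem of \cite{KPW} is the following statement in the range $r>2d+4$.

\begin{tw}\label{main}
If an operator $T$ on $L_2(\T^d)$ factorizes invariantly through $W^1_1(\T^d)$, then its Schatten norm $\sigma_r(T)$ is finite for every $r>2d+2$.
\end{tw}

As in \cite{KPW}, it is derived from a bound for multipliers. The next result contains Theorems 2 and 3 of that paper, where the range is $r>q(d+2)$.

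\begin{tw}\label{mult}
Let $1<p\leq2$ and $q=\frac p{p-1}$. Suppose that $T:W^1_1(\T^d)\to L_p(\T^d)$ is bounded and $\widehat{Tf}(n)=\lambda_n\widehat f(n)$. Then for every $r>q(d+1)$
\[
\sum_{n\in\Z^d\setminus\{0\}}\left(\frac{|\lambda_n|}{|n|}\right)^r\leq C(d,p,r)\,\|T\|^r .
\]
\end{tw}

To deduce Theorem \ref{main}, write $T=B\circ A$ with $Ae_n=\alpha_ne_n$ and $Be_n=\beta_ne_n$. Since $\|e_n\|_{1,1}=1+|n|$, we have $|\alpha_n|(1+|n|)\leq\|A\|$. The operator $T$ is diagonal in the orthonormal basis $(e_n)$. Hence Theorem \ref{mult}, applied to $B$ with $p=q=2$, gives for $r>2d+2$
\[
\sigma_r(T)^r=\sum_{n}|\alpha_n\beta_n|^r\leq\|A\|^r\bigg(|\beta_0|^r+\sum_{n\neq0}\Big(\frac{|\beta_n|}{|n|}\Big)^r\bigg)<\infty .
\]

Theorem \ref{mult} is proved in Sections \ref{sum}--\ref{second}. The only analytic result used without proof is the Hausdorff--Young inequality, and for Theorem \ref{main} Parseval's identity is enough.

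\begin{rem}
The plan of testing the multiplier on single rings, and with Riesz products on lacunary sequences of almost parallel frequencies, is due to \cite{KPW}. Lemma \ref{ring} below is a form of their Lemma 1 (we follow the numbering of the arXiv version). The simplification comes from two changes.
\begin{enumerate}
\item The test function of \cite{KPW} is an exact antiderivative of a Riesz product minus its mean. Its other derivatives are estimated frequency by frequency, through an expansion with about $3^N$ terms (Lemmas 3 and 4 there). We use the approximate antiderivative \eqref{test}, whose whole gradient is given by the product rule.
\item We count the level sets of the multiplier directly, by a greedy choice. This removes the sequence of maxima over rings, the proof that it tends to zero, its monotone rearrangement and its partition into sparse sequences (Lemmas 2, 6 and 7 there).
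\end{enumerate}
The function \eqref{test} needs only the lacunarity ratio $N$ in place of $3^N$, which accounts for the better exponent.
\end{rem}

\begin{rem}
Riesz products were used as test functions for Sobolev spaces already in \cite{KW1} and \cite{KW2}, and the telescoping identity behind \eqref{grad} appears in \cite{KW1} and \cite{KPW}. Multiplying a fast oscillation by a slowly varying amplitude, and treating the derivative of the amplitude as an error, is a standard device in the construction of laminates. A limiting form of it is used in the proof of \cite[Lemma 3.1]{Pham1}.
\end{rem}

\begin{rem}
We know of no earlier proof of the invariant theorem other than the original one, and $2d+4$ is the exponent quoted in the recent paper \cite{Pham2}. The possibility of lowering it was raised in \cite[Remark 1]{KPW}. We do not claim that $2d+2$ is optimal.
\end{rem}

\section{Counting the large values of the multiplier}\label{sum}

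We test the operator on two kinds of sets of frequencies.

\begin{df}
A \emph{ring} is a set $\{n\in\Z^d: R\leq|n|<2R\}$ with $R\geq1$. For an integer $N\geq3$, an \emph{$N$-chain} is a set $\{n_1,\ldots,n_N\}\subset\Z^d\setminus\{0\}$ such that, for some unit vector $\theta\in\R^d$,
\[
|n_{j+1}|\geq N|n_j|\quad(1\leq j<N),\qquad\left|\frac{n_j}{|n_j|}-\theta\right|\leq\frac1N\quad(1\leq j\leq N).
\]
\end{df}

\begin{lem}\label{ring}
For every ring $S$ there is a function $f$ with $\|f\|_{1,1}\leq C_d$ and $|\widehat f(n)|\geq\frac1{2|n|}$ for all $n\in S$. The constant $C_d$ depends only on $d$.
\end{lem}

\begin{lem}\label{chain}
For every $N$-chain $S$ there is a function $f$ with $\|f\|_{1,1}\leq6$ and $|\widehat f(n)|=\frac1{2|n|}$ for all $n\in S$.
\end{lem}

These functions are constructed in Sections \ref{first} and \ref{second}. First we show that they yield the theorem.

\begin{proof}[Proof of Theorem \ref{mult}]
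Assume that $\|T\|=1$, and put $\mu_n=(|\lambda_n|/|n|)^q$ for $n\neq0$. Let $S$ be a ring or an $N$-chain, and let $f$ be the corresponding function. By the Hausdorff--Young inequality,
\begin{equation}\label{K}
\sum_{n\in S}\mu_n\leq2^q\sum_{n\in S}|\lambda_n\widehat f(n)|^q\leq2^q\|Tf\|_p^q\leq K,
\end{equation}
where $K=(2\max\{C_d,6\})^q$. In particular $\mu_n\leq K$ for all $n$.

Fix $k\geq2$, put $N=2^k$ and
\[
E_k=\{n\in\Z^d\setminus\{0\}:\ \mu_n>K/N\}.
\]
By \eqref{K}, the set $E_k$ has fewer than $N$ points in each ring and contains no $N$-chain.

For a unit vector $\theta$, let $F_\theta$ consist of those $n\in E_k$ for which $\big|\frac n{|n|}-\theta\big|\leq\frac1N$. Choose a shortest vector $n_1\in F_\theta$, then a shortest vector $n_2\in F_\theta$ with $|n_2|\geq N|n_1|$, then a shortest vector $n_3\in F_\theta$ with $|n_3|\geq N|n_2|$, and continue as long as possible. Fewer than $N$ vectors are chosen, because $E_k$ contains no $N$-chain. By construction, $F_\theta$ is covered by the sets $\{n:|n_j|\leq|n|<N|n_j|\}$, and each of these is a union of $k$ rings. Therefore $\#F_\theta\leq N\cdot k\cdot N$.

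The unit sphere is covered by at most $CN^{d-1}$ balls of radius $1/N$ centered on it, with $C$ depending only on $d$. So $E_k$ is a union of at most $CN^{d-1}$ sets $F_\theta$, and
\[
\#E_k\leq Ck\,2^{k(d+1)}.
\]
If $\mu_n>0$ and $k\geq2$ is the first index with $n\in E_k$, then $\mu_n\leq4K2^{-k}$. Since $r/q>d+1$, we conclude that
\[
\sum_{n\neq0}\left(\frac{|\lambda_n|}{|n|}\right)^r=\sum_{n\neq0}\mu_n^{r/q}\leq C(4K)^{r/q}\sum_{k\geq2}k\,2^{k(d+1-r/q)}<\infty .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{ring}}\label{first}

Fix a smooth function $\varphi\geq0$ on $\R^d$ with integral $1$, supported in $\{|y|\leq\frac12\}$. For the ring $S=\{n:R\leq|n|<2R\}$ put
\[
f(x)=(2\pi)^dR^{d-1}\varphi(Rx),\qquad x\in[-\pi,\pi]^d,
\]
and extend $f$ periodically. A change of variables gives
\[
\|f\|_{1,1}=\frac1R+\int_{\R^d}|\nabla\varphi|\leq1+\int_{\R^d}|\nabla\varphi|=:C_d .
\]
For $n\in S$ we have $|\ip ny|\leq R$ on the support of $\varphi$, so
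\[
\operatorname{Re}\widehat f(n)=\frac1R\int_{\R^d}\varphi(y)\cos\frac{\ip ny}R\,dy\geq\frac{\cos1}R\geq\frac1{2|n|}.
\]
This proves the lemma. \qed

\section{Proof of Lemma \ref{chain}}\label{second}

Let $\{n_1,\ldots,n_N\}$ be an $N$-chain with direction $\theta$. Summing a geometric series, we get
\begin{equation}\label{lac}
\sum_{l<j}|n_l|<\frac{|n_j|}{N-1}\leq\frac{|n_j|}2 .
\end{equation}
It follows that the sums $\sum_l\xi_ln_l$ with $\xi_l\in\{-1,0,1\}$ are pairwise distinct. Indeed, if two of them were equal and $j$ were the last index at which their coefficients differ, we would have $|n_j|\leq2\sum_{l<j}|n_l|$. Consequently, for every $I\subset\{1,\ldots,N\}$ the non-negative Riesz product $\prod_{l\in I}(1+\cos\ip{n_l}x)$ has constant term $1$, and so its $L_1$ norm is $1$.

\paragraph{\textit{The test function.}} Put $P_0=1$, $P_j(x)=\prod_{l\leq j}(1+\cos\ip{n_l}x)$ and
\begin{equation}\label{test}
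f(x)=\sum_{j=1}^N\frac{\sin\ip{n_j}x}{|n_j|}\,P_{j-1}(x).
\end{equation}
The frequencies of the $j$-th summand are $\pm n_j+\sum_{l<j}\xi_ln_l$. As all these sums are distinct, the frequency $n_j$ arises only from $\sin\ip{n_j}x$ multiplied by the constant term of $P_{j-1}$. Thus $|\widehat f(n_j)|=\frac1{2|n_j|}$.

\paragraph{\textit{The Sobolev norm.}} Since $\|P_{j-1}\|_1=1$, we have $\|f\|_1\leq\sum_j|n_j|^{-1}\leq2$. The product rule and the telescoping identity
\[
\sum_{j=1}^N\cos\ip{n_j}x\,P_{j-1}=\sum_{j=1}^N(P_j-P_{j-1})=P_N-1
\]
give
\begin{equation}\label{grad}
\nabla f=(P_N-1)\,\theta+\sum_{j=1}^N\Big(\frac{n_j}{|n_j|}-\theta\Big)\cos\ip{n_j}x\,P_{j-1}+\sum_{j=2}^N\frac{\sin\ip{n_j}x}{|n_j|}\,\nabla P_{j-1}.
\end{equation}
The first term has $L_1$ norm at most $2$. The second has norm at most $N\cdot\frac1N=1$. For the third, note that differentiating the $l$-th factor of $P_{j-1}$ produces $-n_l\sin\ip{n_l}x$ times a Riesz product of norm $1$. Hence, by \eqref{lac},
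\[
\|\nabla P_{j-1}\|_1\leq\sum_{l<j}|n_l|\leq\frac{|n_j|}{N-1},
\]
and the third term also has norm at most $1$. Altogether $\|f\|_{1,1}\leq2+2+1+1=6$. \qed

\end{document}
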